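\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\newtheorem{letteredproposition}[letteredtheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
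\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Stability of Kernel Sheaves via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rekuski's theorem that sufficiently positive torsion-free sheaves of rank $1$ have slope stable kernel sheaves, in every dimension and characteristic, with a closed formula for the positivity required. The proof combines Green's vanishing lemma with a convex bound on the number of sections of a line bundle. The numerical criterion in Rekuski's preprint needs a correction in its lower order terms: we give counterexamples to it as stated, and our criterion supplies the correction.
\end{abstract}

\maketitle

\section{Introduction}

Slope stable sheaves on a variety of large dimension are hard to write down. One source of candidates is always available. A globally generated, torsion-free sheaf $\sL$ of rank $1$ determines a kernel sheaf $\sM_{\sL}$ through the sequence
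\[
0\to\sM_{\sL}\to H^0(\sL)\otimes\sO_X\to\sL\to0.
\]
Ein, Lazarsfeld and Mustopa conjectured that $\sM_{\sL}$ is slope stable when $\sL$ is a sufficiently positive line bundle, and they asked for an effective bound \cite[Conjecture 2.6, Problem 2.4]{ELM}. Rekuski answered both questions by means of a numerical criterion, which consists of two lower bounds on $h^0(\sL)$ \cite[Theorem A]{Rek}. In this article we obtain such a criterion by a much shorter argument.

Let $X$ be a smooth projective variety of dimension $n$, and let $H$ be a very ample divisor of degree $\delta=H^n$ and sectional genus $g$. Let $c_j$ be the number of monomials of degree $j$ in $n-1$ variables. For real $t$, put
\begin{equation}\label{eq:Psi}
\psi(t)=\begin{cases}\max\{0,\ \frac t2+1,\ t+1-g\}&\text{if }g\ge1,\\ \max\{0,\ t+1\}&\text{if }g=0,\end{cases}
\qquad\quad
\Psi(t)=\sum_{j\ge0}c_j\,\psi(t-j\delta).
\end{equation}

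\begin{letteredtheorem}[\ref{thm:main}]\label{thm:A}
Let $\sL$ be a globally generated, torsion-free sheaf of rank $1$ and degree $d\ge2$ on $X$. If
\[
\frac{h^0(\sL)-1}{d}>\frac{\Psi(d-1)-1}{d-1},
\]
then $\sM_{\sL}$ is $\mu_H$-stable.
\end{letteredtheorem}

For $n\ge2$ the inequality holds for all large twists of any torsion-free sheaf of rank $1$. More precisely, Corollary \ref{cor:effective} shows that if $\sL$ is $0$-regular of degree $a\ge2g+3$, then $\sM_{\sL(k)}$ is $\mu_H$-stable for all $k\ge na^2/\delta$.

The inequality in Theorem \ref{thm:A} is not the one in \cite{Rek}, and some change is unavoidable: \emph{as stated, \cite[Theorem A]{Rek} is false}. Example \ref{ex:ruled} gives sheaves of arbitrarily large degree which satisfy its hypotheses and whose kernel sheaves are not even semistable. Theorem \ref{thm:A} covers the same varieties and sheaves in all characteristics, and for $n\ge2$ its threshold for $h^0(\sL)$ has the same terms in $d^n$ and $d^{n-1}$ (Lemma \ref{lem:closed}). In Proposition \ref{prop:recover} we also recover the original statement, with its original constants, under numerical conditions that exclude the counterexamples. All references to \cite{Rek} are to the arXiv version dated May 12, 2023; we have not compared the journal version.

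The function $\Psi$ enters the proof only through the following statement.

\begin{letteredproposition}[\ref{prop:sections}]\label{prop:B}
The function $\Psi$ is convex and nondecreasing, and $\Psi(0)=1$. Every line bundle $\sD$ on $X$ satisfies $h^0(\sD)\le\Psi(\deg_H\sD)$.
\end{letteredproposition}

\subsection*{Outline}
Section 2 contains definitions and a summary of earlier work. Section 3 proves Proposition \ref{prop:B}, and Section 4 proves Theorem \ref{thm:A} and the effective bound. Section 5, on which those proofs do not depend, compares our criterion with Rekuski's.

The argument runs as follows. Let $\sN\subset\sM_{\sL}$ have rank $s$ and degree $-t$. By a lemma of Green \cite{Gre}, the line bundle $(\det\sN)^\vee$ has at least $s+1$ sections. Hence $s/t\le(\Psi(t)-1)/t$. The right side is the slope of a chord of a convex function, so it is nondecreasing in $t$. If $\sN$ destabilizes then $t\le d-1$, and the theorem follows.

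The use of Green's lemma for stability is due to Coand\u{a} \cite{Coa}. The idea of treating arbitrary Picard groups by applying the Clifford and Riemann--Roch theorems on a curve section is Rekuski's \cite[Lemma 3.2]{Rek}, who points to Langer \cite{Lan} for a similar argument. Our simplification is to join these two ideas, and to observe that the two bounds on the curve form a single convex function. Convexity passes to sums, so the sum in \eqref{eq:Psi} never has to be evaluated. This removes the two-case induction with binomial coefficients and the monotonicity lemma of \cite{Rek}. Green's lemma removes the need to bound sections in higher rank, and with it the saturated subsheaves, Kleiman's transversality theorem, the $\mathscr{E}xt$ criterion for torsion-freeness and the separate study of degree $0$.

\subsection*{Notation and Assumptions}
The base field is algebraically closed of any characteristic, and varieties are integral. The symbols $X,H,n,\delta,g,c_j,\psi,\Psi$ keep the meanings above. By Bertini's theorem, $n-1$ general members of $|H|$ cut out a smooth integral curve $C$, and $g$ is its genus. For $n\ge2$ we have $c_j=\binom{j+n-2}{n-2}$. For $n=1$ we have $C=X$, $c_0=1$ and $c_j=0$ for $j>0$. Sheaves are coherent, $\deg_H\sE=c_1(\sE)\cdot H^{n-1}$ is the degree of the first Chern class, and $\sE(k)=\sE\otimes\sO_X(kH)$.

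\section{Background on Slope Stability and Kernel Sheaves}

We fix terminology and then place the argument among the known ones.

\begin{definition}
The slope of a nonzero torsion-free sheaf $\sE$ is $\mu_H(\sE)=\deg_H\sE/\rank\sE$. The sheaf $\sE$ is $\mu_H$-stable if $\mu_H(\sN)<\mu_H(\sE)$ whenever $\sN\subset\sE$ and $0<\rank\sN<\rank\sE$. Allowing equality defines $\mu_H$-semistability.
\end{definition}

\begin{definition}
For a globally generated, torsion-free sheaf $\sE$, the kernel sheaf $\sM_{\sE}$ is the kernel of the evaluation map $H^0(\sE)\otimes\sO_X\to\sE$.
\end{definition}

If $\sL$ has rank $1$ and degree $d$, then $\sM_{\sL}$ has rank $h^0(\sL)-1$ and degree $-d$. Apart from \cite{Rek}, the results closest to ours are these.
\begin{itemize}
\item On a curve of genus $g\ge1$, a line bundle of degree greater than $2g$ has stable kernel bundle \cite[Proposition 3.2]{EL}. Butler extended this to higher rank \cite[Theorem 1.2]{But}.
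\item Coand\u{a} proved stability for sufficiently large base point free systems of forms on $\PP^n$ \cite[Theorem 1]{Coa}.
\item Ein, Lazarsfeld and Mustopa proved their conjecture for surfaces, and for varieties with Picard group $\mathbb Z$ \cite[Theorem A, Proposition C]{ELM}.
\item Jiang and Ren treated all globally generated ample line bundles on many varieties of Picard number $1$ \cite{JR}. They use the monotonicity of $(P(k)-1)/k$, where $P$ is the Hilbert polynomial. Our $\Psi$ plays the role of their $P$.
\item On surfaces, Mondal proved that large twists of Gieseker stable sheaves of any rank have slope stable kernel bundles \cite[Theorem 1.1]{Mon}.
\end{itemize}
The results on surfaces are proved by restriction to curves of large degree, and those in Picard number $1$ by Green's lemma. Rekuski follows Butler and studies the quotient of $H^0(\sL)\otimes\sO_X$ by a destabilizing subsheaf. Proposition \ref{prop:B} makes the method of Green's lemma work for every Picard group.

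\section{A Convex Bound on Global Sections}

We bound sections by expanding them along the curve $C$.

\begin{proposition}\label{prop:sections}
The function $\Psi$ is convex and nondecreasing, and $\Psi(0)=1$. Every line bundle $\sD$ on $X$ satisfies $h^0(\sD)\le\Psi(\deg_H\sD)$.
\end{proposition}

\begin{proof}
As a maximum of nondecreasing affine functions, $\psi$ is convex and nondecreasing. The same then holds for the locally finite sum $\Psi$. A curve of degree $1$ is a line, so $\delta\ge2$ if $g\ge1$. Hence $\psi(-j\delta)=0$ for all $j\ge1$, and $\Psi(0)=\psi(0)=1$.

A line bundle of degree $t$ on $C$ has $h^0\le\psi(t)$. Indeed, if $h^1=0$ then $h^0=t+1-g$ by Riemann--Roch. If $h^0$ and $h^1$ are both nonzero, then $g\ge1$ and $h^0\le t/2+1$ by Clifford's theorem \cite[IV.5.4]{Har}.

Let $\sI$ be the ideal sheaf of $C$. Since $C$ is a complete intersection of $n-1$ members of $|H|$, we have
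\[
\sI^j/\sI^{j+1}\cong\operatorname{Sym}^j\big(\sO_C(-1)^{\oplus (n-1)}\big)\cong\sO_C(-j)^{\oplus c_j}
\]
by \cite[II.8.21A]{Har}. The subspaces $H^0(\sI^j\otimes\sD)$ filter $H^0(\sD)$, and their intersection is zero by Krull's intersection theorem. The $j$th graded piece embeds in $H^0(\sD(-j)|_C)^{\oplus c_j}$, which has dimension at most $c_j\psi(\deg_H\sD-j\delta)$. Summing over $j$ gives the bound.
\end{proof}

\begin{remark}
Equality holds for all line bundles on $\PP^n$. It also holds for the line bundles $\sD$ of Example \ref{ex:ruled}, where the sectional genus is any $g\ge2$.
\end{remark}

\section{Stability of Kernel Sheaves}

The next lemma is a form of Green's vanishing theorem \cite[Theorem 3.a.1]{Gre}. We include the usual proof by evaluation at general points, which does not need $\sL$ to be locally free.

\begin{lemma}\label{lem:green}
Let $\sL$ be a globally generated, torsion-free sheaf of rank $1$, and let $\sN\subset\sM_{\sL}$ have rank $s\ge1$. Then $\sD=(\bigwedge^s\sN)^\vee$ is a line bundle of degree $-\deg_H\sN$, and $h^0(\sD)\ge s+1$.
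\end{lemma}

\begin{proof}
The sheaf $\sD$ is reflexive of rank $1$ on a smooth variety, hence invertible. It is dual to $\det\sN$ because $\sN$ is locally free in codimension $1$.

Put $V=H^0(\sL)$. Choose a dense open set $U$ on which $\sN$ is a subbundle of $V\otimes\sO_X$ and $\sL$ is trivialized. Evaluation at $x\in U$ is a functional $\ev_x\in V^\vee$ which kills the fiber $\sN|_x\subset V$. These functionals span $V^\vee$, since $\sL$ is torsion-free. Any element of $V^\vee$ gives a map $\sN\to\sO_X$, so a wedge product of $s$ elements gives a global section of $\sD$.

The condition that $\ev_{x_1}\wedge\dots\wedge\ev_{x_s}$ be nonzero at $x_0$ defines an open subset of $U^{s+1}$. This subset is nonempty because the $\ev_x$ span $V^\vee$. As $U^{s+1}$ is irreducible, some tuple $(x_0,\dots,x_s)$ satisfies the condition in every ordering. Then the section $\sigma_i=\bigwedge_{j\ne i}\ev_{x_j}$ is nonzero at $x_i$. It vanishes at $x_j$ for $j\neq i$, because $\ev_{x_j}$ kills $\sN|_{x_j}$. So $\sigma_0,\dots,\sigma_s$ are linearly independent.
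\end{proof}

Theorem \ref{thm:A} is the case $e=d-1$ of the following.

\begin{theorem}\label{thm:main}
Let $\sL$ be a globally generated, torsion-free sheaf of rank $1$ and degree $d>0$. Let $e>0$ be such that every line bundle on $X$ of degree less than $d$ has degree at most $e$. If
\[
\frac{h^0(\sL)-1}{d}>\frac{\Psi(e)-1}{e},
\]
then $\sM_{\sL}$ is $\mu_H$-stable.
\end{theorem}

\begin{proof}
Put $r=h^0(\sL)-1$. Suppose $\sN\subset\sM_{\sL}$ has rank $0<s<r$ and degree $-t$, with $-t/s\ge-d/r$. Then $t\le sd/r<d$. Lemma \ref{lem:green} gives a line bundle of degree $t$ with at least $s+1$ sections. Thus $t\le e$, and $\Psi(t)\ge s+1$ by Proposition \ref{prop:sections}. In particular $\Psi(t)>\Psi(0)$, so $t>0$. Since $\Psi$ is convex and $\Psi(0)=1$,
\[
\frac rd\le\frac st\le\frac{\Psi(t)-1}{t}\le\frac{\Psi(e)-1}{e},
\]
contrary to the hypothesis.
\end{proof}

We now check that the criterion applies to large twists. Recall that $\sL$ is $0$-regular if $H^i(\sL(-i))=0$ for all $i>0$. By Mumford's theorem, $\sL(k)$ is then $0$-regular and globally generated for all $k\ge0$ \cite[Lemma 1.7.2]{HL}.

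\begin{corollary}\label{cor:effective}
Assume $n\ge2$, and let $\sL$ be a torsion-free sheaf of rank $1$. Then $\sM_{\sL(k)}$ is $\mu_H$-stable for $k\gg0$. If $\sL$ is $0$-regular of degree $a\ge2g+3$, this holds for all $k\ge na^2/\delta$.
\end{corollary}

\begin{proof}
By Serre vanishing, some twist of $\sL$ is $0$-regular of degree at least $2g+3$. So it suffices to prove the second statement. Put $d=a+k\delta$. We first claim that, for all $n\ge1$ and $k\ge0$,
\[
h^0(\sL(k))\ge S:=\sum_{j=0}^kc_j(d-j\delta+1-g).
\]
On a curve this is Riemann's inequality. If $n\ge2$ and $Y\in|H|$ is general, then $\sL|_Y$ is torsion-free \cite[Corollary 1.1.14]{HL}, and it is $0$-regular by the restriction sequence. Since $H^1(\sL(i-1))=0$ for $i\ge0$, we get $h^0(\sL(k))\ge\sum_{i=0}^kh^0(\sL(i)|_Y)$. The claim follows by induction on $n$.

For $j\le k$ we have $d-1-j\delta\ge2g$, so $\psi(d-1-j\delta)=d-j\delta-g$. Therefore
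\[
\frac{d-1}{d}\,S-\Psi(d-1)=G-T,\qquad
G=\frac1d\sum_{j=0}^kc_j(j\delta+g-1),\quad
T=\sum_{i\ge1}c_{k+i}\,\psi(a-1-i\delta).
\]
The hypothesis of Theorem \ref{thm:A} holds once $G\ge T$. Put $\lambda=d/(k\delta)=1+a/(k\delta)$, so that $\lambda\le1+1/(3n)$.

The weights $c_0,\dots,c_k$ have sum $\binom{k+n-1}{n-1}\ge kc_k/(n-1)$. The weighted mean of $j$ is $(n-1)k/n$, since each exponent of a monomial of degree $k$ in $n$ variables has mean $k/n$. As $(n-1)k\delta/n\ge a^2\ge9$ and $g-1\ge-1$, we obtain
\[
G\ge\frac1d\cdot\frac{kc_k}{n-1}\cdot\frac89\cdot\frac{(n-1)k\delta}{n}=\frac{8kc_k}{9n\lambda}\ge\frac{8}{9\lambda}\cdot\frac{a^2c_k}{\delta}.
\]
In $T$ only indices $i\le a/\delta$ contribute, and for these $c_{k+i}\le(1+i/k)^{n-2}c_k\le\lambda^{n-2}c_k$. Since $\psi$ is nondecreasing,
\[
T\le\frac{\lambda^{n-2}c_k}{\delta}\int_{-2}^{a-1}\psi(t)\,dt\le\frac{\lambda^{n-2}}{2}\cdot\frac{a^2c_k}{\delta}.
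\]
Here the integral equals $a^2/2$ if $g=0$, and by convexity it is at most $(a+1)(a-g)/2\le a^2/2$ if $g\ge1$. Finally $\lambda^{n-1}<\exp(1/3)<16/9$, so $G\ge T$.
\end{proof}

\begin{remark}
The conjecture of \cite{ELM} concerns $\sO_X(P+kA)$, with $P$ any divisor and $A$ only ample. To deduce it, choose $q$ with $H=qA$ very ample, and apply the corollary to $\sO_X(P+iA)$ for $0\le i<q$. Stability for $\mu_A$ and for $\mu_H$ is the same condition.
\end{remark}

\section{Comparison with Rekuski's Bounds}

Write $\beta_k(u)=u(u+1)\cdots(u+k-1)/k!$, with $\beta_0=1$. For a real number $t$, put
\[
x=\frac{2g-2}{\delta},\qquad y=\frac{t+1-g}{\delta},\qquad z=\frac{t+2-2g}{\delta},
\]
\[
\gamma=\frac{n+g-1}{n}\,\beta_{n-1}(x+1),\qquad B(t)=\delta\beta_n(y)+(n-1)\gamma\,\beta_{n-2}(z)-1.
\]
The middle term of $B$ is absent if $n=1$. In this notation, \cite[Theorem A]{Rek} asserts that $\sM_{\sL}$ is $\mu_H$-stable whenever $d=\deg_H\sL$ satisfies
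\begin{equation}\label{eq:R}\tag{R}
\frac{h^0(\sL)-1}{d}>\max\left\{\frac{\gamma-1}{2g-2},\ \frac{B(d-1)}{d-1}\right\}.
\end{equation}
The convention there is that $\beta_k(u)$ is read as $0$ when $u<1$ and $k\ge1$. We follow it in \eqref{eq:R}; below it makes a difference only in Example \ref{ex:quadric}.

\begin{example}\label{ex:ruled}
Let $\Gamma$ be a curve of genus $g\ge2$, and let $X=\Gamma\times\PP^1$. Fix $k\ge1$ and $m\ge2g+1$, and choose line bundles $\mathscr A$ and $\mathscr P$ on $\Gamma$ of degrees $m$ and $(k+1)m+g-1$. Take $\sO_X(H)=\mathscr A\boxtimes\sO(1)$. It is very ample, with $\delta=2m$ and sectional genus $g$. The line bundle $\sD=\mathscr P\boxtimes\sO(k)$ is globally generated, $H^1(\sD)=0$, and
\[
r:=h^0(\sD)=(k+1)^2m,\qquad t:=\deg_H\sD=(2k+1)m+g-1.
\]
Let $Z$ consist of $k$ points on a fiber $F$ of $X\to\Gamma$, and put $\sL=\sI_Z\otimes\sD(F)$. The exact sequence
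\[
0\to\sD\to\sL\to\sO_F\to0
\]
shows that $\sL$ is globally generated, with $h^0(\sL)=r+1$ and degree $d=t+1$. Since $r-d=k^2m-g>0$, the subsheaf $\sM_{\sD}\subset\sM_{\sL}$ satisfies
\[
\mu_H(\sM_{\sD})=-\frac{d-1}{r-1}>-\frac dr=\mu_H(\sM_{\sL}).
\]
So $\sM_{\sL}$ is not semistable.

On the other hand $y=k+\frac12$, so $B(d-1)=r-m/4+\gamma-1$. Thus \eqref{eq:R} amounts to
\[
\frac rd>\frac{\gamma-1}{2g-2}\qquad\text{and}\qquad\frac m4>\gamma-1+\frac rd.
\]
As $m\to\infty$, we have $\gamma\to(g+1)/2$, while $r/d$ stays bounded and exceeds $1$. Hence \eqref{eq:R} holds for all $m\gg0$.

For a concrete case take $g=2$, $k=1$ and $m=8$. Then $d=26$, $h^0(\sL)=33$ and $\gamma=27/16$, and both inequalities hold. Here $\Psi(25)=32$, so Theorem \ref{thm:A} requires $h^0(\sL)\ge34$. The line bundle $\sD(F)$ attains this value, and $\sL$ shows that it cannot be lowered.
\end{example}

\begin{example}\label{ex:quadric}
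On $\PP^1\times\PP^1$ take $\sO_X(H)=\sO(2,4)$ and $\sL=\sO(0,3)$. Then $\delta=16$, $g=3$, $d=6$ and $\gamma=5/2$, and the convention gives $B(5)=3/2$. So \eqref{eq:R} reads $1/2>\max\{3/8,3/10\}$, which is true. But $\sM_{\sL}\cong\sO(0,-1)^{\oplus3}$ is not stable.
\end{example}

The difficulty lies in \cite[Lemma 3.2]{Rek}, which the line bundles $\sD$ above violate for large $m$. With the convention, the base case of its induction can fail when $0<y<1$. Without the convention, the summation can discard a negative value of $\beta_n$. The next lemma is a closed formula that allows for this. Substituted into Theorem \ref{thm:A}, it gives a criterion of the same shape as \eqref{eq:R}, valid for every $(X,H)$ with $n\ge2$ and every $d>\max\{2g,1\}$.

\begin{lemma}\label{lem:closed}
Assume $n\ge2$, and put $\kappa=\delta/8+(g+1)^2/(2\delta)$. For $t\ge2g$,
\[
\delta\beta_n(y)\le\Psi(t)\le\delta\beta_n(y)+\kappa\,\beta_{n-2}\Big(\frac{t+2}{\delta}+3\Big).
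\]
In particular, $\Psi(t)-1=B(t)+O(t^{n-2})$.
\end{lemma}

\begin{proof}
Write $u_+=\max\{u,0\}$. The function $f(u)=\sum_jc_j(u-j)_+$ agrees with $\beta_n$ at the nonnegative integers and is affine between them. Put $w=(g+1)/\delta$, and note that $y\ge w$. From $(u+1-g)_+\le\psi(u)\le\frac12(u+2)_++\frac12(u-2g)_+$ we get
\[
f(y)\le\Psi(t)/\delta\le\tfrac12f(y+w)+\tfrac12f(y-w).
\]
The left side is at least $\beta_n(y)$, because $\beta_n$ is convex on $[0,\infty)$. The right side is a weighted average of values of $\beta_n$ at integers in $[0,y+w+1]$. These integers have weighted mean $y$ and variance at most $w^2+\frac14$. The product rule gives $\beta_n''(u)\le\beta_{n-2}(u+2)$ for $u\ge0$. So by Taylor's theorem the average is at most $\beta_n(y)+\frac12(w^2+\frac14)\beta_{n-2}(y+w+3)$, as required.
\end{proof}

We end by deducing the original statement in three situations. Since $2g-2$ is a denominator in \eqref{eq:R}, we assume it is positive.

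\begin{proposition}\label{prop:recover}
Assume $g\ge2$. Let $\sL$ be a globally generated, torsion-free sheaf of rank $1$ and degree $d\ge2$ satisfying \eqref{eq:R}. Then $\sM_{\sL}$ is $\mu_H$-stable in each of the following cases:
\begin{enumerate}
\item $n=1$;
\item $n\ge2$ and the degree of every line bundle is divisible by $\delta$, as when $\operatorname{Pic}(X)=\mathbb ZH$;
\item $n\ge2$, $\delta\le4g+4$ (or $\delta\le10$ in case $g=2$), and $d\ge2g+17n\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we verify the hypothesis of Theorem \ref{thm:main}.

(1) Here $\gamma=g$, so \eqref{eq:R} gives $\psi(d)\ge h^0(\sL)>d/2+1$. Hence $d>2g$ and $h^0(\sL)=d+1-g$. The hypothesis with $e=d-1$ becomes $1-g/d>1-g/(d-1)$, which is true.

(2) By adjunction, $x$ is a positive integer. Take $e=\max\{2g-2,\,d-\delta\}$. We have
\[
\Psi(2g-2)=\sum_{j=0}^xc_j\Big(\frac{(x-j)\delta}{2}+1\Big)=\frac\delta2\beta_n(x)+\beta_{n-1}(x+1)=\gamma,
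\]
which settles the case $e=2g-2$. Otherwise set $t=e$, so that $z$ is a positive integer and $y=z+x/2$. By Vandermonde's identity, the terms of $\Psi(e)$ with $j<z$ add up to
\[
\delta\beta_n(z)+\delta\,\frac x2\,\beta_{n-1}(z)\le\delta\beta_n(y).
\]
Factoring monomials gives $c_{z+i}\le(n-1)c_{z-1}c_i=(n-1)\beta_{n-2}(z)c_i$. So the remaining terms add up to at most $(n-1)\beta_{n-2}(z)\Psi(2g-2)$. Thus $\Psi(e)-1\le B(e)$.

It remains to see that $B(t)/t$ increases for $t\ge2g-2+\delta$, for then $B(e)/e\le B(d-1)/(d-1)$. If $n\ge3$, this holds term by term, because $y/t$, $z/t$ and $-1/t$ increase. If $n=2$, the derivative is $\big(t^2-(g-1)(3g+1)\big)/(2\delta t^2)$, which is positive since $t\ge2g$.

(3) Take $t=e=d-1$, so that $z\ge17n$. The assumption on $\delta$ gives $x\ge1/5$ and
\[
\kappa\le\frac{g+1}{2}+\frac{g^2-1}{\delta}=\frac{g+1}{2}(1+x).
\]
For $g\ge3$ this holds term by term. For $g=2$ it reads $\delta/8+3/(2\delta)\le3/2$, which is true for $2\le\delta\le10$. Moreover $(t+2)/\delta+3=z+x+2/\delta+3\le z+17x\le(1+x/n)z$. Since $\beta_{n-1}(x+1)=\prod_{i=1}^{n-1}(1+x/i)$, it follows that
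\[
\kappa\,\beta_{n-2}\Big(\frac{t+2}{\delta}+3\Big)\le\frac{g+1}{2}(1+x)\Big(1+\frac xn\Big)^{n-2}\beta_{n-2}(z)\le(n-1)\gamma\,\beta_{n-2}(z).
\]
By Lemma \ref{lem:closed}, $\Psi(d-1)-1\le B(d-1)$.
\end{proof}

By adjunction, the conditions on $g$ and $\delta$ in (3) hold whenever $K_X\cdot H^{n-1}\ge0$. They also hold on any $X$ of dimension at least $2$ once $H$ is replaced by a large multiple. Example \ref{ex:ruled} with $k$ large shows that the upper bound on $\delta$ cannot be dropped, and Example \ref{ex:quadric} shows the same for the lower bound on $d$. We have not determined every case in which \eqref{eq:R} implies stability. Theorem \ref{thm:A} and Corollary \ref{cor:effective} need none of these restrictions.

\begin{thebibliography}{ELM13}

\bibitem[But94]{But} D. C. Butler, \emph{Normal generation of vector bundles over a curve}, J. Differential Geom. \textbf{39} (1994), 1--34.

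\bibitem[Coa11]{Coa} I. Coand\u{a}, \emph{On the stability of syzygy bundles}, Internat. J. Math. \textbf{22} (2011), 515--534.

\bibitem[EL92]{EL} L. Ein and R. Lazarsfeld, \emph{Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves}, in Complex Projective Geometry (Trieste/Bergen, 1989), Cambridge Univ. Press, 1992, 149--156.

\bibitem[ELM13]{ELM} L. Ein, R. Lazarsfeld and Y. Mustopa, \emph{Stability of syzygy bundles on an algebraic surface}, Math. Res. Lett. \textbf{20} (2013), 73--80.

\bibitem[Gre84]{Gre} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. \textbf{19} (1984), 125--171.

\bibitem[Har77]{Har} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[HL10]{HL} D. Huybrechts and M. Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

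\bibitem[JR24]{JR} C. Jiang and P. Ren, \emph{Stability of syzygy bundles on varieties of Picard number one}, arXiv:2412.00476.

\bibitem[Lan04]{Lan} A. Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. \textbf{124} (2004), 571--586.

\bibitem[Mon26]{Mon} S. Mondal, \emph{Stability of syzygy bundles of Gieseker stable sheaves on surfaces}, arXiv:2612.40463.

\bibitem[Rek23]{Rek} N. Rekuski, \emph{Stability of kernel sheaves associated to rank one torsion-free sheaves}, arXiv:2303.13459, version dated May 12, 2023.

\end{thebibliography}

\end{document}
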